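\documentclass[preprint,amsmath,amssymb,aps,pre]{revtex4}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newcommand{\Pf}{\mathop{\rm Pf}}
\newcommand{\Tr}{\mathop{\rm Tr}}

\begin{document}
\title{Phase diagrams of the quantum XXZ model on a triangle-hexagon lattice near its Ising-Heisenberg limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Ising-Heisenberg model on the triangle-hexagon lattice loses its exact solution when the Ising bonds acquire a transverse exchange of relative strength $\lambda$. We prove that its finite-temperature phase diagram survives in the resulting fully quantum model, for trimers of any spin and couplings of either sign. At every non-critical temperature $T>0$ and for small $\lambda$, there is long-range order where the solvable model is ordered, and exponential decay of the nodal spin correlations where it is disordered, including the frustrated region. The free energy is analytic outside a window of width $O(\lambda^2)$ around the exact critical condition. It follows that a nearest-neighbour spin-1/2 quantum ferromagnet can have at least three thermal phase transitions.
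\end{abstract}
\maketitle

\section{Introduction}

Planar Ising-Heisenberg models are among the few quantum spin systems whose thermal transitions can be located exactly. Ki\v{s}\v{s}ov\'a and Stre\v{c}ka \cite{KS} solved the spin-1/2 model on the triangle-hexagon (martini-diced) lattice. Arian Zad and Stre\v{c}ka \cite{ZS} completed its phase diagram, adding a frustrated phase for ferromagnetic couplings with $\Delta>2$; related lattices are treated in Ref.~\cite{CS}.

These solutions require every nodal spin to be conserved, which fails for any transverse exchange on the Ising bonds. Whether exactly computed thermal transitions survive quantum fluctuations of this kind was recently asked for another lattice \cite{SS}. Quantum Pirogov-Sinai theory \cite{BKU,DFF} applies at low temperatures and needs a Peierls condition, which the frustrated phase lacks. The universality theorems of Refs.~\cite{GGM,CGG,OAI} reach the critical point, but concern classical finite-range perturbations of the square-lattice ferromagnet.

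In this work we restore the transverse exchange. We prove that, when it is weak, the exact solution predicts the correct phase at every positive non-critical temperature, and locates the transitions up to a second-order error.

\section{Model and its exact representation}

\subsection{Hamiltonian}

Place nodal spins $\sigma=1/2$ on an $L\times L$ triangular lattice with periodic boundary conditions and $L$ large. Each of its $2L^2$ triangular cells contains a trimer of spins of arbitrary size $S$, one attached to each corner. The Hamiltonian is ${\cal H}=\sum_k({\cal H}_k+\lambda V_k)$, where
\begin{align}
{\cal H}_k&=-J_{\rm H}\sum_{i=1}^3\left[\Delta(S^x_{k,i}S^x_{k,i+1}+S^y_{k,i}S^y_{k,i+1})+S^z_{k,i}S^z_{k,i+1}\right]-J_{\rm I}\sum_{i=1}^3S^z_{k,i}\sigma^z_{k,i},\nonumber\\
V_k&=-J_{\rm I}\sum_{i=1}^3(S^x_{k,i}\sigma^x_{k,i}+S^y_{k,i}\sigma^y_{k,i}),
\end{align}
and $S_{k,4}=S_{k,1}$. The model of Ref.~\cite{KS} is $\lambda=0$, $S=1/2$. We fix $S$, the real parameters $J_{\rm H},J_{\rm I},\Delta$, and a compact interval $I\subset[0,\infty)$ of values of $\beta=1/(k_{\rm B}T)$. The letters $C,c$ denote positive constants independent of $L$ and of positions.

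Put $s_i=2\sigma_i^z$. For fixed $s$, the trace ${\cal Z}_k(s)$ of $e^{-\beta{\cal H}_k}$ over the trimer equals ${\cal Z}_+$ if the three corner spins agree, and ${\cal Z}_-$ otherwise. Define
\begin{equation}
\rho(\beta)={\cal Z}_+/{\cal Z}_- .
\end{equation}
Let $n_e=1$ if the spins on the bond $e$ of the triangular lattice agree, and $n_e=0$ otherwise. The number of aligned cells is $\sum_en_e-L^2$, so
\begin{equation}
W_0(s):=\prod_k{\cal Z}_k(s)={\cal N}\rho^{\sum_en_e},\qquad {\cal N}=({\cal Z}_-^2/\rho)^{L^2}.
\end{equation}
This is the star-triangle mapping of Ref.~\cite{KS}. At $\lambda=0$ the model is ordered exactly when $\rho>\sqrt3$. The effective coupling is antiferromagnetic when $\rho<1$.

\subsection{Tracing out the trimers}

For $\lambda\ne0$ put $W(s)=\langle s|\Tr_{\rm trimers}e^{-\beta{\cal H}}|s\rangle$. Then ${\cal Z}=\sum_sW(s)$ and ${\cal Z}\langle s_ys_z\rangle=\sum_ss_ys_zW(s)$. We expand $W$ in polymers, as is done for classical restrictions of quantum states in Ref.~\cite{DMNS}.

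\begin{lemma}\label{poly}
One has $W(s)=W_0(s)\sum_{\{X_j\}}\prod_jw_{X_j}(s)$, summed over families of disjoint connected sets of nodal sites. The weight $w_X$ depends only on $s|_X$ and is invariant under $s\to-s$. It is analytic in $(\beta,\lambda)$, even in $\lambda$, and real for real parameters. For each $R\ge1$,
\begin{equation}\label{wb}
\sup_i\sum_{X\ni i}R^{|X|}\max_s|w_X(s)|\le C|\lambda|^2
\end{equation}
for sufficiently small complex $\lambda$ and $\beta$ in a complex neighbourhood of $I$.
\end{lemma}

{\it Proof.} Let ${\cal H}_0=\sum_k{\cal H}_k$ and $V_k(u)=e^{u\beta{\cal H}_0}V_ke^{-u\beta{\cal H}_0}$. Dyson's series gives
\[
\frac{W(s)}{W_0(s)}=\sum_{n\ge0}(-\beta\lambda)^n\sum_{k_1,\dots,k_n}\int_{1>u_1>\dots>u_n>0}\omega_s\big(V_{k_1}(u_1)\cdots V_{k_n}(u_n)\big)\,du .
\]
Here $\omega_s$ is the product state $|s\rangle\langle s|\otimes\bigotimes_ke^{-\beta{\cal H}_k(s)}/{\cal Z}_k(s)$.

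The ${\cal H}_k$ commute with each other. Hence $V_k(u)$ involves only the 13 cells that share a corner with $k$, and $\|V_k(u)\|\le C$. Let $X_k$ be the set of the 12 corners of these cells. Split $k_1,\dots,k_n$ into clusters connected by overlaps of the $X_k$. Different clusters act on different tensor factors, so $\omega_s$ factorizes. After summing over the interleavings of the clusters, the ordered integrals factorize too. Define $w_X$ as the sum of all single-cluster terms with $\bigcup_jX_{k_j}=X$.

Rotating all spins by $\pi$ about the $x$ axis gives $w_X(-s)=w_X(s)$. Rotating only the nodal spins by $\pi$ about the $z$ axis sends $\lambda$ to $-\lambda$, so odd orders vanish. All matrices are real in the $z$ basis.

By Cayley's formula, at most $C^nn!$ single-cluster sequences of length $n$ cover a given site. Each has $|X|\le12n$, and its integral is at most $C^n/n!$. The sum in (\ref{wb}) is therefore at most $\sum_{n\ge2}(CR^{12}|\lambda|)^n$. $\square$

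Choose a spanning tree of each $X$, in a translation-covariant way when $|X|<L/2$. Being even in $s$, the weight $w_X$ is a function of the $n_e$ on this tree. M\"obius inversion gives
\begin{equation}\label{mob}
w_X=\sum_Yw_{X,Y}\prod_{e\in Y}n_e,\qquad \sum_Y|w_{X,Y}|\le3^{|X|}\max_s|w_X|,
\end{equation}
where $Y$ runs over the subsets of the tree.

\subsection{Mapping to interacting fermions}

We use Fisher's dimer representation \cite{F}. Replace every cell by a small triangle with one vertex for each of its bonds. Join the two vertices belonging to the same bond by an external edge. The nodal sites become twelve-sided faces.

The external edges with $n_e=1$ extend uniquely to a perfect matching. This maps spin configurations two-to-one onto one homology class of matchings. The class consists of those with an even number of bonds $n_e=0$ on each of two closed lattice lines $\Gamma_1,\Gamma_2$ that generate the torus.

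Orient the small triangles clockwise, and the external edges from up-pointing to down-pointing cells. Every face then has three clockwise edges. The Kasteleyn matrix is
\begin{equation}
K=P-P^{-1}+\rho B .
\end{equation}
Here $P$ is the cyclic shift within the small triangles, and $B$ is the signed adjacency matrix of the external edges. Thus $P^3=1$, $B^T=-B$, $B^2=-1$ and $\|P-P^{-1}\|=\sqrt3$. For $\theta\in\{\pm1\}^2$, let $K^\theta$ be $K$ with the entries of $B$ on the bonds of $\Gamma_j$ multiplied by $\theta_j$. Let $K^\theta_{yz}$ have, in addition, the entries on a path $\Pi$ from $y$ to $z$ reversed.

Attach a Grassmann variable $\psi_a$ to each vertex, and two further variables $\xi_i,\xi_i'$ to each nodal site. For an external edge $e=ab$ put $E_e=K_{ab}\psi_a\psi_b$. For any of the above matrices $K$, define
\begin{equation}
\Xi[K]=\int e^{\frac12\psi^TK\psi+\sum_i\xi_i\xi_i'+U},\qquad U=\sum_{X,Y}w_{X,Y}\prod_{e\in Y}E_e\prod_{i\in X}\xi_i\xi_i' .
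\end{equation}
Since $(\xi_i\xi_i')^2=0$, integrating over $\xi,\xi'$ leaves exactly the disjoint families of Lemma~\ref{poly}. A factor $E_e$ selects the matchings with $n_e=1$.

For an orientation with an odd number of clockwise edges on every face, the sign of a matching in the Pfaffian depends only on its homology class modulo 2 \cite{CR}. A signed average over $\theta$ selects one class. Moreover, $s_ys_z=(-1)^{|\Pi|}\prod_{e\in\Pi}(-1)^{n_e}$. Hence
\begin{equation}\label{rep}
{\cal Z}=\frac{\cal N}2\sum_\theta\epsilon_\theta\,\Xi[K^\theta],\qquad
{\cal Z}\langle s_ys_z\rangle=(-1)^{|\Pi|}\frac{\cal N}2\sum_\theta\epsilon_\theta\,\Xi[K^\theta_{yz}],
\end{equation}
with signs $\epsilon_\theta$ independent of all couplings.

We also use the twisted partition function ${\cal Z}^{\rm tw}$, which measures the cost of an interface. In it, the cells on one side of $\Gamma_2$ couple to the nodal spins of $\Gamma_2$ rotated by $\pi$ about the $x$ axis. The number of bonds with $n_e=0$ on $\Gamma_1$ is then odd. Up to an overall sign, ${\cal Z}^{\rm tw}$ is therefore given by the first formula in (\ref{rep}) with $\epsilon_\theta$ replaced by $\theta_1\epsilon_\theta$. Its weights $w_{X,Y}$ obey the same bounds, and they are unchanged for $|X|<L/2$.

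Call a nodal site a {\it vortex} if an odd number of the six entries of $B$ around it have been reversed. The matrix $K^\theta$ has no vortex, and $K^\theta_{yz}$ has vortices at $y$ and $z$. A {\it gauge transformation} reverses the sign of all three $\psi_a$ in some of the small triangles. Two sign patterns with the same vortices in a disc are gauge equivalent there.

\subsection{The free spectrum}

In Fourier space,
\[
K(q)=\begin{pmatrix}A&\rho D\\-\rho D^\dagger&A\end{pmatrix},\qquad D={\rm diag}(1,e^{iq_1},e^{iq_2}),
\]
where $A$ is the $3\times3$ block of $P-P^{-1}$ and $q\in[-\pi,\pi]^2$. The matrix $M=ADAD^\dagger$ has trace $3-|\Tr D|^2$ and determinant zero. Its adjugate has trace $|\Tr D|^2$. Therefore
\begin{equation}\label{det}
\det K(q)=\det(\rho^2+M)=\rho^2\left[(\rho^2-3)^2+(\rho^2-1)(9-|\Tr D|^2)\right].
\end{equation}
This is affine in $|\Tr D|^2\in[0,9]$. Checking the two endpoints shows that it is positive except at $\rho=\sqrt3$, $q=0$.

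Put $\delta=|\rho-\sqrt3|$. The eigenvalues of $K(0)$ are $\pm i\rho$ and $i(\pm\sqrt3\pm\rho)$, so exactly two vanish at the exceptional point. Near that point the two small singular values are each at most $C(\delta+|q|)$. By (\ref{det}), their product is at least $c(\delta^2+|q|^2)$. Consequently, uniformly for $\beta\in I$,
\begin{equation}\label{gap}
\|K(q)^{-1}\|\le C/(\delta+|q|).
\end{equation}

It follows that the signs $\tau_\theta={\rm sgn}(\epsilon_\theta\Pf K^\theta)$ are constant on each side of $\rho=\sqrt3$. To find them, use (\ref{rep}) with $U=0$. At $\rho=1$, both ${\cal Z}/{\cal N}$ and every $|\Pf K^\theta|$ equal $2^{L^2}$. As $\rho\to\infty$, they behave as $2\rho^{3L^2}$ and $\rho^{3L^2}$ respectively. Hence
\begin{equation}\label{signs}
\sum_\theta\tau_\theta=2\quad(\rho<\sqrt3),\qquad\sum_\theta\tau_\theta=4\quad(\rho>\sqrt3).
\end{equation}

\subsection{Convergence and locality}

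We use the standard tree bound for fermionic cumulants \cite{Les,SW}. Let the covariance of a Grassmann Gaussian integral have the form $G_{ab}=(u_a,v_b)$ in some Hilbert space, with $\|u_a\|,\|v_b\|\le g$ and $g\ge1$. Then, for even monomials $\psi_{A_1},\dots,\psi_{A_p}$,
\begin{equation}
|\langle\psi_{A_1};\dots;\psi_{A_p}\rangle|\le(2g)^{\sum_j|A_j|}\sum_{\cal T}\prod_{ab\in{\cal T}}|G_{ab}| .
\end{equation}
The sum runs over sets of $p-1$ lines between fields that connect the monomials into a tree. The bound follows from the tree formula and Gram's inequality in Sec.~3 of Ref.~\cite{SW}, on writing $\psi=\chi+\bar\chi$ with $\langle\chi_a\bar\chi_b\rangle=G_{ab}/2$.

For $U=\sum_AU_A\psi_A$, where $\psi$ now stands for all the variables, put
\[
\alpha=\sup_a\sum_b|G_{ab}|,\qquad\|U\|=\sup_a\sum_{A\ni a}(8g)^{|A|}|U_A| .
\]
There are $(p-2)!/\prod_j(d_j-1)!$ trees with degrees $d_j$, and at most $4^{p-1}$ degree sequences. Summing from the leaves and using $|A|^{d-1}\le(d-1)!\,e^{|A|}$ gives, with $p-1$ copies of $U$,
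\begin{equation}\label{tree}
\frac1{(p-1)!}|\langle\psi_A;U;\dots;U\rangle|\le(8g)^{|A|}(4\alpha\|U\|)^{p-1}.
\end{equation}
If $8\alpha\|U\|\le1$, the cumulant series for $\Phi=\ln\langle e^U\rangle$ thus converges absolutely. The interacting average $\langle\psi_A\rangle_U=\langle\psi_Ae^U\rangle/\langle e^U\rangle$ is then at most $2(8g)^{|A|}$ in modulus. A term of our $U$ has degree at most $4|X|$. For bounded $g$, (\ref{wb}) and (\ref{mob}) therefore give $\|U\|\le C|\lambda|^2$.

In the next lemma, ${\cal K}$ denotes the whole quadratic form. It consists of $K$ with any signs in $B$, the $\xi,\xi'$ blocks, and possibly a bounded number of extra variables $\eta$. Each $\eta$ is located at a site and has real, bounded couplings of bounded range.

\begin{lemma}\label{loc}
Suppose $\|{\cal K}^{-1}\|\le1/\gamma$. There is $\lambda_1>0$, independent of $L$ and of the signs in $B$, such that the following hold for complex $|\lambda|\le\lambda_1$.

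(i) $\Xi=\Pf{\cal K}\,e^\Phi$, and $\ln|\Pf{\cal K}|+\Phi=\sum_i\sum_{r\ge0}\phi_{i,r}$ with $|\phi_{i,r}|\le Ce^{-cr}$. Each $\phi_{i,r}$ is analytic and even in $\lambda$, is gauge invariant, and depends only on the model within distance $C(r+1)$ of the site $i$.

(ii) If $\eta^y$ and $\eta^z$ are products of odd numbers of extra variables located at $y$ and at $z$, then $|\langle\eta^y\eta^z\rangle_U|\le Ce^{-c|y-z|}$.
\end{lemma}

{\it Proof.} Take $\Lambda\ge\|{\cal K}\|$, the same for all matrices to be compared, and put $Q=1+{\cal K}^2/\Lambda^2$. Then $0\le Q\le\kappa:=1-\gamma^2/\Lambda^2<1$. The series
\[
\ln|\Pf{\cal K}|=\sum_a\Big[\frac12\ln\Lambda-\frac14\sum_{r\ge1}\frac{(Q^r)_{aa}}r\Big]
\]
has the form required in (i), once each variable $a$ is assigned to an adjacent site.

For $\Phi$, introduce a complex parameter $t$. Replace $w_{X,Y}$ by $t^{|X|}w_{X,Y}$, and the covariance $-{\cal K}^{-1}$ by
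\[
G(t)=\Lambda^{-2}{\cal K}\sum_{j\ge0}t^{j+1}Q^j .
\]
The original model is $t=1$. The $j$th term is antisymmetric, has range at most $C(j+1)$, and has norm at most $C|t|^{j+1}\kappa^j$. Fix $t_0>1$ with $t_0\kappa<1$. For $|t|\le t_0$, both $\|G(t)\|$ and $\alpha$ are bounded. The representation $G_{ab}=(e_a,Ge_b)$ shows that $g$ is bounded as well. So (\ref{tree}) applies throughout this disc when $\lambda$ is small.

Let $U_X$ be the part of $U$ belonging to $X$. Then $\Phi=\sum_i\Phi_i(1)$, where
\[
\Phi_i(t)=\sum_{X\ni i}\frac1{|X|}\sum_{p\ge1}\frac1{p!}\langle U_X;U;\dots;U\rangle
\]
is analytic and bounded on the disc. By Cauchy's estimate, its coefficient of $t^r$ is at most $Ct_0^{-r}$. That coefficient is a finite sum of connected graphs. Each line and vertex of a graph has diameter at most a constant times its power of $t$, so the graph lies within distance $Cr$ of $i$. A gauge transformation does not change its value. This proves (i).

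The average in (ii) is also analytic and bounded for $|t|\le t_0$. All vertices of $U$ are even, while $\eta^y$ is odd. Every contributing graph therefore has a component joining $y$ to $z$. Thus the Taylor coefficients of order below $c|y-z|$ vanish, and Cauchy's estimate gives (ii). $\square$

\subsection{Vortices for $\rho<\sqrt3$}

Let $K_y$ be the matrix on the infinite lattice with a single vortex at $y$. The next lemma is the unpaired Majorana mode known from the work of Kitaev \cite{Kit}. The same matrix and the same threshold $\sqrt3$ occur in the model of Yao and Kivelson \cite{YK}. We give a direct proof, based on the mod 2 index \cite{AS}.

\begin{lemma}\label{vort}
For $0<\rho<\sqrt3$, zero is an isolated eigenvalue of $K_y$, of finite odd multiplicity $d$.
\end{lemma}

{\it Proof.} Take a partition of unity $\sum_j\chi_j^2=1$ whose functions have supports of diameter $\ell$, bounded overlap, and Lipschitz constant $C/\ell$. For a matrix ${\cal K}$ of bounded range and norm, estimating the commutators $[{\cal K},\chi_j]$ gives
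\begin{equation}\label{ims}
\|{\cal K}v\|\ge\Big(\sum_j\|{\cal K}\chi_jv\|^2\Big)^{1/2}-\frac C\ell\|v\| .
\end{equation}
On patches away from $y$, the matrix $K_y$ is gauge equivalent to $K$, which is bounded below by (\ref{gap}). For large $\ell$, (\ref{ims}) then shows that $K_y$ is bounded below on the vectors vanishing within distance $2\ell$ of $y$. These form a subspace of finite codimension. Hence the self-adjoint operator $iK_y$ has only discrete spectrum near zero.

Since $K_y$ is real, its nonzero eigenvalues come in opposite pairs. It is norm-continuous in $\rho$, so the parity of $d$ is constant on $(0,\sqrt3)$. At $\rho=1$, the relations $P^3=1$ and $B^2=-1$ give
\begin{equation}
K_y(1+P)=(B-1)(1-BP).
\end{equation}
Both $1+P$ and $B-1$ are invertible, so $d=\dim\ker(1-BP)$. The matrix $BP$ is a signed permutation with one cycle of length six around each nodal site. The product of the signs on a cycle is $(-1)^3=-1$, except at the vortex, where it is $+1$. Thus $d=1$ at $\rho=1$. $\square$

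\section{Results and discussion}

We can now state the phase diagram of the quantum model. Distances are measured on the torus.

\begin{theorem}\label{main}
For any $S$, $J_{\rm H}$, $J_{\rm I}$, $\Delta$ and any compact interval $I\subset[0,\infty)$, the following hold.

(a) There are $C,\lambda_0>0$ such that $\lim_{L\to\infty}L^{-2}\ln{\cal Z}$ exists and is real analytic in $(\beta,\lambda)$ on the set
\[
\beta\in I,\qquad|\lambda|<\lambda_0,\qquad|\rho(\beta)-\sqrt3|>C\lambda^2 .
\]
At each point of this set, ${\cal Z}^{\rm tw}/{\cal Z}$ is exponentially small in $L$ if $\rho>\sqrt3$, and tends to $1$ if $\rho<\sqrt3$.

(b) If $\rho>\sqrt3$ on $I$, then for all sufficiently small $|\lambda|$, uniformly in $\beta\in I$ and $L$,
\[
|\langle s_ys_z\rangle-m(\beta,\lambda)^2|\le Ce^{-c|y-z|}.
\]
The magnetization $m$ is positive, analytic in $\lambda$, and satisfies
\[
m(\beta,\lambda)=\left[1-\frac{16\rho^2}{(\rho^2+3)(\rho^2-1)^3}\right]^{1/8}+O(\lambda^2).
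\]

(c) If $\rho<\sqrt3$ on $I$, then for all sufficiently small $|\lambda|$, uniformly in $\beta\in I$ and $L$,
\[
|\langle s_ys_z\rangle|\le Ce^{-c|y-z|}.
\]
\end{theorem}

{\it Proof of (a).} Fix $\beta\in I$ with $\delta>0$, and take $L\ge1/\delta$. We first bound $g$ and $\alpha$ for $K^\theta$, with constants independent of $\delta$.

By (\ref{gap}), $K(q)^{-1}$ is $\nu(q)=C/(\delta+|q|)$ times a matrix of norm at most one. Sharing $\nu$ equally between $u_a$ and $v_b$ in the Fourier sum gives
\[
g^2\le1+L^{-2}\sum_q\nu(q)\le C .
\]
The $n$th derivatives of $K(q)^{-1}$ are bounded by $C_n(\delta+|q|)^{-n-1}$. Split $K(q)^{-1}$ smoothly into pieces on which $\delta+|q|$ is of order $2^{-j}$. After integration by parts, the $j$th piece has a kernel on the plane bounded by $C2^{-j}(1+2^{-j}|x|)^{-3}$. Its sum over $x$ is at most $C2^j$, and only $2^j\le C/\delta$ occur. The torus covariance is a signed periodization of the planar one, so $\alpha\le C/\delta$. These bounds persist for complex $\beta$ near the chosen value.

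By (\ref{tree}), the functions $\Phi^\theta$ belonging to $K^\theta$, and their twisted analogues, are therefore analytic and bounded by $CL^2$ on a disc $|\lambda|^2\le\min(c\delta,\lambda_0^2)$.

On a possibly smaller disc, Lemma~\ref{loc} also applies. For $r<cL$, the terms $\phi_{i,r}$ equal those of the infinite lattice without vortices, whatever the value of $\theta$ or the twist. So on the smaller disc $L^{-2}\Phi^\theta$ converges, and the eight functions differ by $O(e^{-cL})$. Taking $\lambda=0$ in the lemma shows the same for the four numbers $\ln|\Pf K^\theta|$.

Hadamard's three-circle theorem extends the exponential smallness of the differences, with a smaller rate, to every interior point of the larger disc. Vitali's theorem extends the convergence. Applied also in $\beta$, it shows that the limit is jointly analytic. For real $\lambda$, (\ref{rep}) now gives
\begin{align}
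{\cal Z}&=\frac{\cal N}2|\Xi[K^{++}]|\Big(\sum_\theta\tau_\theta+O(e^{-cL})\Big),\label{Z}\\
{\cal Z}^{\rm tw}&=\frac{\cal N}2|\Xi[K^{++}]|\Big(\Big|\sum_\theta\theta_1\tau_\theta\Big|+O(e^{-cL})\Big).\nonumber
\end{align}
By (\ref{signs}), the sum in (\ref{Z}) does not vanish. The limit of $L^{-2}\ln|\Pf K^{++}|$ is analytic by (\ref{det}), so analyticity follows. Finally, $|\sum_\theta\theta_1\tau_\theta|$ is $0$ when all four signs are positive, and $2$ when exactly one is negative. This gives the behaviour of ${\cal Z}^{\rm tw}/{\cal Z}$.

{\it Proof of (b).} For any signs in $B$,
\[
\|Kv\|\ge(\rho-\sqrt3)\|v\| .
\]
This is the analogue of Lis's norm bound for the Kac-Ward operator \cite{Lis}. Lemma~\ref{loc} thus applies to both $K^\theta$ and $K^\theta_{yz}$. Letting $\rho\to\infty$ shows that the ratio of their Pfaffians has sign $(-1)^{|\Pi|}$. Since all $\tau_\theta=1$, (\ref{rep}) becomes
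\[
\langle s_ys_z\rangle=\frac{\sum_\theta|\Xi[K^\theta_{yz}]|}{\sum_\theta|\Xi[K^\theta]|}.
\]
On the infinite lattice define
\[
\ln m=\sum_{i,r}\big(\phi_{i,r}[K_y]-\phi_{i,r}[K]\big).
\]
By gauge invariance, only $O((r+1)^2)$ sites contribute at order $r$. The sum therefore converges to a bounded function, analytic and even in $\lambda$.

The same count holds when $K^\theta_{yz}$ is compared with $K^\theta$. For $r<c|y-z|$, each contributing term sees just one vortex, and so equals a term of $\ln m$ at $y$ or at $z$. Hence
\[
\ln\big|\Xi[K^\theta_{yz}]/\Xi[K^\theta]\big|=2\ln m+O(e^{-c|y-z|}),
\]
which proves the estimate. At $\lambda=0$, $m^2$ is the long-distance limit of the correlation function of the triangular Ising ferromagnet. Its value is the stated one \cite{Potts,Ste}.

{\it Proof of (c).} By compactness it suffices to treat $\rho$ near one value. We may assume that $|y-z|$ is large, since $|\langle s_ys_z\rangle|\le1$.

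Let the columns of $F$ be a real orthonormal basis of $\ker K_y$. By Lemma~\ref{vort}, the bordered operator
\[
\hat K_y=\begin{pmatrix}K_y&F\\-F^T&0\end{pmatrix}
\]
has a bounded inverse. This remains true if $F$ is truncated to a large finite set and $\rho$ is changed slightly.

On the torus, border $K^\theta_{yz}$ in this way at both vortices, transporting the truncated $F$ by the local gauge equivalence with $K_y$. This adds $d$ variables $\eta$ at $y$ and $d$ at $z$. Call the result $\hat K^\theta$. Fix a large $\ell$ and let $|y-z|\ge10\ell$. On every patch, $\hat K^\theta$ is gauge equivalent to a piece of $K$ or of $\hat K_y$. By (\ref{ims}), its inverse is bounded uniformly in $y$, $z$ and $L$, so Lemma~\ref{loc} applies.

Let $\eta^y$ and $\eta^z$ be the products of all the new variables at $y$ and at $z$. Inserting $\eta^y\eta^z$ into the integral removes the border, because each $\eta$ squares to zero. Thus
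\[
|\Xi[K^\theta_{yz}]|=|\Xi[\hat K^\theta]|\,|\langle\eta^y\eta^z\rangle_U| .
\]
Since $d$ is odd, Lemma~\ref{loc}(ii) bounds the last factor by $Ce^{-c|y-z|}$. The terms $\phi_{i,r}$ of $\hat K^\theta$ and of $K^{++}$ differ at only $O((r+1)^2)$ sites, so Lemma~\ref{loc}(i) gives $|\Xi[\hat K^\theta]|\le C|\Xi[K^{++}]|$. In the present range of $\beta$ and $\lambda$, (\ref{Z}) follows from Lemma~\ref{loc} with uniform constants. Dividing the second formula in (\ref{rep}) by it proves (c). $\square$

Let us turn to the consequences. Suppose that $\rho$ crosses $\sqrt3$ with nonzero slope at a critical temperature $T_{\rm c}$ of the solvable model. By part (a), the quantum model passes from positive to zero interface tension within $O(\lambda^2)$ of $T_{\rm c}$. Near $T_{\rm c}$, its free energy has no singularity outside this window.

Part (c) allows arbitrarily small $\rho$. The frustrated phase of Refs.~\cite{KS,ZS} therefore stays disordered at any fixed $T>0$ under a sufficiently weak transverse exchange. All the proofs also apply to the martini lattice of Ref.~\cite{ZS}, where only the up-pointing cells carry trimers, with $\rho=({\cal Z}_+/{\cal Z}_-)^{1/2}$.

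The theorem reaches intermediate temperatures, so it also transfers reentrant behaviour. Call a temperature ordered if the conclusion of (b) holds there, and disordered if that of (c) holds.

\begin{corollary}
For $S=1/2$ there are $J_{\rm H},J_{\rm I},\Delta>0$ and $T_1<T_2<T_3<T_4$ such that, for all sufficiently small $\lambda>0$, the model is ordered at $T_1$ and $T_3$ and disordered at $T_2$ and $T_4$. For other positive couplings, the sequence disordered, ordered, disordered occurs.
\end{corollary}

{\it Proof.} We work near the triple point $\Delta=2$, $J_{\rm H}=J_{\rm I}/2$ found in Ref.~\cite{ZS}. Put $J_{\rm I}=2$, $J=J_{\rm H}$ and $x=J\Delta/2$. By Eqs.~(4) and (5) of that paper, the two lowest trimer levels with aligned corners are
\[
E_{\rm C}=-\tfrac34J-\tfrac32,\qquad E_{\rm Q}=\tfrac14J-\tfrac12-2x .
\]
The lowest level with non-aligned corners is
\[
E_{\rm F}=\tfrac14J-\tfrac12-\tfrac12x-\sqrt{(1-x/2)^2+2x^2}.
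\]
At $J=x=1$ all three equal $-9/4$, and every other level is strictly higher.

Put $a=E_{\rm F}-E_{\rm Q}$ and $b=E_{\rm C}-E_{\rm Q}=2x-J-1$. The number $a$ depends only on $x$, with $da/dx=1/3$ at $x=1$. So $(a,b)$ are local coordinates, and near the triple point
\[
\rho=e^{\beta a}(1+e^{-\beta b})\big(1+O(e^{-c\beta})\big).
\]
Take $a=\varepsilon^2$ and $b=\varepsilon$, and let $\varepsilon\to0$. At $k_{\rm B}T=\varepsilon^3$, $\varepsilon^{3/2}$ and $\varepsilon^{1/2}$, the ratio $\rho$ tends to $\infty$, $1$ and $2$ respectively. Also $\rho\to1$ as $T\to\infty$. Fix a small $\varepsilon$ and apply Theorem~\ref{main} at these temperatures, using $1<\sqrt3<2$. For $a=-\varepsilon^2$ the first limit becomes $0$, which gives the second sequence. $\square$

In conclusion, the ordered, paramagnetic and frustrated regimes of the Ising-Heisenberg model on the triangle-hexagon lattice persist at positive temperature in a quantum XXZ model whose nodal spins are not conserved, and so does reentrance. The result is perturbative in $\lambda$. The admissible range of $\lambda$ shrinks as $T\to0$, and in parts (b) and (c) also as $\rho\to\sqrt3$. We have not determined the ground state for $\lambda\ne0$, nor the number and nature of the singularities inside the $O(\lambda^2)$ window.

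\begin{thebibliography}{99}
\bibitem{KS} J. Ki\v{s}\v{s}ov\'a and J. Stre\v{c}ka, arXiv:1007.1874.
\bibitem{ZS} H. Arian Zad and J. Stre\v{c}ka, arXiv:2203.11582.
\bibitem{CS} J. \v{C}is\'arov\'a and J. Stre\v{c}ka, arXiv:1210.0337.
\bibitem{SS} D. Siv\'y and J. Stre\v{c}ka, arXiv:2609.19051.
\bibitem{BKU} C. Borgs, R. Koteck\'y and D. Ueltschi, Commun. Math. Phys. {\bf 181}, 409 (1996).
\bibitem{DFF} N. Datta, R. Fern\'andez and J. Fr\"ohlich, J. Stat. Phys. {\bf 84}, 455 (1996).
\bibitem{GGM} A. Giuliani, R. L. Greenblatt and V. Mastropietro, arXiv:1204.4040. The treatment of perturbed Ising models as interacting fermions, which we follow, is developed there after earlier work of H. Pinson and T. Spencer.
\bibitem{CGG} G. Cava, A. Giuliani and R. L. Greenblatt, arXiv:2408.12923.
\bibitem{OAI} OpenAI, {\it Conformal universality of bulk Ising correlations under weak interactions}, preprint (2026), github.com/openai/math.
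\bibitem{DMNS} W. De Roeck, C. Maes, K. Neto\v{c}n\'y and M. Sch\"utz, J. Math. Phys. {\bf 56}, 023301 (2015).
\bibitem{F} M. E. Fisher, J. Math. Phys. {\bf 7}, 1776 (1966).
\bibitem{CR} D. Cimasoni and N. Reshetikhin, Commun. Math. Phys. {\bf 275}, 187 (2007).
\bibitem{Les} A. Lesniewski, Commun. Math. Phys. {\bf 108}, 437 (1987).
\bibitem{SW} M. Salmhofer and C. Wieczerkowski, J. Stat. Phys. {\bf 99}, 557 (2000); arXiv:math-ph/9909002.
\bibitem{Kit} A. Kitaev, Ann. Phys. {\bf 321}, 2 (2006).
\bibitem{YK} H. Yao and S. A. Kivelson, Phys. Rev. Lett. {\bf 99}, 247203 (2007).
\bibitem{AS} M. F. Atiyah and I. M. Singer, Publ. Math. IH\'ES {\bf 37}, 5 (1969).
\bibitem{Lis} M. Lis, Commun. Math. Phys. {\bf 331}, 1071 (2014).
\bibitem{Potts} R. B. Potts, Phys. Rev. {\bf 88}, 352 (1952).
\bibitem{Ste} J. Stephenson, J. Math. Phys. {\bf 5}, 1009 (1964).
\end{thebibliography}

\end{document}
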